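# The conductance of a Galton–Watson tree has a density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyons, Pemantle and Peres asked in 1997 whether the effective conductance of a Galton–Watson tree has an absolutely continuous law. Addario-Berry, Broutin and Lugosi conjectured the same for random, exponentially scaled resistances. We prove both statements for every non-deterministic transient network, with no moment assumptions. They follow from a general theorem: no solution of a locally bi-Lipschitz branching distributional equation on the line has a singular continuous part. We then determine the smoothness of the density. For unit resistances it is $C^\infty$ if and only if the offspring law has all moments. For the $\lambda$-biased walk on such trees we find the exact Hölder exponent.

## 1. Introduction

Let $T$ be a Galton–Watson tree with root $o$ and offspring variable $Z<\infty$. Write $m=\mathbf EZ\in(1,\infty]$, let $F$ be the generating function of $Z$, and let $q$ be the extinction probability. Adjoin a parent $\Delta$ to $o$. Fix $\lambda>0$, and give the edge joining $v\in T$ to its parent the resistance $\lambda^{|v|}X_v$. Here $|v|$ is the distance from $o$, and the $X_v$ are independent copies of a variable $X\in(0,\infty)$, independent of $T$.

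Let $\gamma$ be the effective conductance from $\Delta$ to infinity. The series and parallel laws give

$$
\gamma=\frac{S}{\lambda+XS},\qquad S=\gamma_1+\dots+\gamma_Z, \tag{1}
$$

where the $\gamma_i$ are independent copies of $\gamma$, independent of $(Z,X)$. When $X\equiv1$, $\gamma$ is the probability that the $\lambda$-biased random walk started at $o$ never visits $\Delta$. Its law enters the formulas for the dimension of harmonic measure [11] and for the speed [3].

### What was known

Lyons, Pemantle and Peres [12, Question 4.1] asked whether $\gamma$ is absolutely continuous when $\lambda=1$, $X\equiv1$ and $Z\ge1$ is not constant. Lyons [10] restated this as a conjecture and reported numerical evidence for a bounded density. He also showed that some closely related random continued fractions are singular.

Addario-Berry, Broutin and Lugosi [1, Section 5] extended the conjecture to $X$ bounded away from $0$ and $\infty$ and to $1\le\lambda\le m$. They predicted that $\lim C_n/\mathbf EC_n$ is absolutely continuous, where $C_n$ is the conductance to level $n$. For $\lambda<m$ this limit is $\gamma/\mathbf E\gamma$.

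Apart from the trivial case where $X$ has a density, I know of two partial results.

* Perlin [15] proved the Lyons–Pemantle–Peres conjecture when the number of children is bounded and never equal to $1$. This excludes Poisson trees, percolation clusters on regular trees, and the test case $\mathbf P(Z=1)=\mathbf P(Z=2)=1/2$ of [10].
* Chen, Hu and Lin [5] settled the recurrent endpoint $\lambda=m$ when $\mathbf EZ^2<\infty$. There $C_n/\mathbf EC_n$ converges to the martingale limit of the branching process, which has a density if $Z$ is not constant.

### New results

Call the network *transient* if $\mathbf P(\gamma>0)>0$. By Lyons [9], this holds whenever $\lambda<m$ and $X$ is bounded.

**Theorem 1.** *Suppose the network is transient and that $Z$ and $X$ are not both constant. Then, conditionally on survival of $T$, the law of $\gamma$ is absolutely continuous. The same holds for the conductance $S/\lambda$ from $o$ to infinity.*

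This answers Question 4.1 of [12] for every offspring law. It also proves the conjecture of [1] on the whole range $1\le\lambda<m$.

Theorem 1 is a case of a general fact about recursive distributional equations in the sense of [4]. Let $\xi$ be a random element of a standard Borel space, and let $Z=Z(\xi)$ be finite. Let $\Phi_\xi:\mathbb R^Z\to\mathbb R$ be jointly Borel in $\xi$ and its arguments. A probability measure $\nu$ is a *solution* if

$$
Y:=\Phi_\xi(Y_1,\dots,Y_Z)\ \text{ has law }\nu \tag{2}
$$

when the $Y_i$ are i.i.d. with law $\nu$ and independent of $\xi$. Define the random maps

$$
g_i(t)=\Phi_\xi(Y_1,\dots,Y_{i-1},t,Y_{i+1},\dots,Y_Z).
$$

**Theorem 2.** *Let $\nu$ solve (2), where $Z\ge1$ and $\mathbf P(Z\ge2)>0$.*

*(i) Suppose that almost surely, for each $i\le Z$, the map $g_i$ is bi-Lipschitz on some neighbourhood of $Y_i$. Then $\nu$ is either purely atomic or absolutely continuous.*

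*(ii) Suppose that $\nu$ is carried by an open interval $I$, and that almost surely $\Phi_\xi:I^Z\to I$ is $C^1$ with nowhere vanishing partial derivatives. Then $\nu$ is either a point mass or absolutely continuous.*

Theorem 2 assumes no moments, no contraction and no uniqueness of the solution. For *linear* $\Phi_\xi$, densities were known under additional hypotheses; see Liu [8] and Leckey [6]. Those proofs use a closed equation for the characteristic function, which is not available for (1). Section 3 extends Theorem 2 to trees with leaves and gives further applications.

Our last result describes the density. Put $p=F'(q)\in[0,1)$, which equals $\mathbf P(Z=1)$ if $T$ has no leaves. Define

$$
\alpha=\frac{\log(1/p)}{|\log\lambda|},\qquad\text{with }\alpha=\infty\text{ if }p=0\text{ or }\lambda=1 .
$$

We write $C^\beta$ for the usual Hölder class of order $\beta>0$.

**Theorem 3.** *Suppose that $0<\lambda<m$, that $X\in[a,b]\subset(0,\infty)$, that all moments of $Z$ are finite, and that $Z$ and $X$ are not both constant. Let $G$ be the distribution function of $\gamma$ given survival.*

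*(i) $G\in C^\beta(\mathbb R)$ for every $\beta<\alpha$. In particular, if $\lambda=1$ or $p=0$, the density is bounded and $C^\infty$ on $\mathbb R$.*

*(ii) If $\lambda>1$ or $X$ is constant, then $G\notin C^\beta(\mathbb R)$ for every $\beta>\alpha$.*

*(iii) If $\lambda\ge1$, the density is $C^\infty$ on $(0,\infty)$.*

For example, let $X\equiv1$ and $\mathbf P(Z=1)=\mathbf P(Z=2)=1/2$. The density is unbounded for $\lambda<1/2$ and continuous for $1/2<\lambda<3/2$. It is $C^\infty$ on $\mathbb R$ exactly when $\lambda=1$.

### Idea of the proof

Suppose a solution $\nu$ is singular and has no atoms. We compare the mass of a small interval at $Y_i$ with the mass of its image at $Y$. If these were comparable for two children, then $\nu$ would have comparable one-sided masses at two independent points, at all small scales. On the line, this is impossible for such a measure.

So the passage from at least one child to the parent reduces mass by an arbitrarily large factor. Branching lets us iterate this loss. Typical small intervals then have mass at most a constant times their length, which contradicts singularity.

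The first step is in the spirit of the one-sided density theorems of Besicovitch and of Mattila [13]. The second plays the role of Ledrappier's relation between entropy and Lyapunov exponent [7], with branching in place of integrability. We use neither result.

## 2. Proof of Theorem 2

All probability spaces are completed. The event that $g_i$ is bi-Lipschitz on a given interval with a given constant is coanalytic, hence measurable.

### 2.1 Measures on the line

Let $\nu$ be a nonatomic probability measure on $\mathbb R$. The notation $J\to x$ means that $J$ is a nondegenerate compact interval containing $x$, possibly as an endpoint, whose length $|J|$ tends to $0$. For $\nu$-a.e. $x$, every such interval has positive mass.

We use Lebesgue's differentiation theorem in the following form. For every locally finite Borel measure $\sigma$,

$$
\lim_{J\to x}\frac{\sigma(J)}{\nu(J)}=\frac{d\sigma_{\rm ac}}{d\nu}(x)<\infty\qquad\text{for $\nu$-a.e. }x, \tag{3}
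$$

where $\sigma_{\rm ac}$ is the part of $\sigma$ absolutely continuous with respect to $\nu$. This follows from the classical theorem by changing variables with the distribution function of $\nu$. In particular, if $\nu$ is singular with respect to Lebesgue measure, then

$$
\lim_{J\to x}\nu(J)/|J|=\infty\qquad\text{for $\nu$-a.e. }x. \tag{4}
$$

Define the one-sided masses

$$
\nu_x^+(r)=\nu([x,x+r]),\qquad \nu_x^-(r)=\nu([x-r,x]).
$$

For nondecreasing $\varphi,\psi:(0,\infty)\to[0,\infty)$, write $\varphi\approx\psi$ if there is $L\ge1$ such that

$$
\varphi(r)\le L\psi(Lr)\quad\text{and}\quad\psi(r)\le L\varphi(Lr)\qquad(0<r\le1/L).
$$

The constant $L$ may always be increased. The relation is symmetric and transitive, and the constants multiply under transitivity.

**Lemma 4.** *Let $\nu$ be nonatomic and singular. Then $\nu\{x:\nu_x^+\approx\varphi\}=0$ for every nondecreasing $\varphi$.*

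*Proof.* Suppose not. Then the relation holds with a single constant on a set of positive measure. By singularity and inner regularity, there are a compact Lebesgue-null set $E$ with $\nu(E)>0$ and a constant $L\ge 1$ such that

$$
\nu_x^+(r)\le L\,\nu_y^+(Lr)\qquad(x,y\in E,\ 0<r\le1/L). \tag{5}
$$

By (3) and (4), we can fix $x\in E$ such that, as $r\downarrow0$,

$$
\psi(r):=\frac{\nu_x^+(r)}r\to\infty,\qquad \frac{\nu([x,x+r]\setminus E)}{\nu_x^+(r)}\to0. \tag{6}
$$

The function $\psi$ is continuous, so it attains its minimum on each interval $(0,\rho]$. Hence there are arbitrarily small $r\le 1$ such that $\psi(s)\ge\psi(r)$ for all $s\le r$. Fix such an $r$.

The open set $(x,x+r)\setminus E$ is a disjoint union of intervals $(y_j,y_j+\ell_j)$ with $y_j\in E$. Since $E$ is Lebesgue-null, $\sum_j\ell_j=r$. By (5),

$$
\nu([x,x+r]\setminus E)=\sum_j\nu_{y_j}^+(\ell_j)\ge\frac1L\sum_j\nu_x^+(\ell_j/L)\ge\frac{\psi(r)}{L^2}\sum_j\ell_j=\frac{\nu_x^+(r)}{L^2}.
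$$

This contradicts (6). ∎

### 2.2 Proof of part (i)

**Step 1: reduction to $Z\equiv2$.** Let $p_1=\mathbf P(Z=1)<1$, and let $\sigma$ be the law of $Y$ given $Z\ge2$. Let $U$ be the Markov operator that applies an independent copy of $\Phi_\xi$ conditioned on $Z=1$. (If $p_1=0$, it is not needed.) Equation (2) says that $\nu=p_1U\nu+(1-p_1)\sigma$. Iterating,

$$
\nu=(1-p_1)\sum_{j\ge0}p_1^j\,U^j\sigma. \tag{7}
$$

Take the following independent variables:

* $\tau$, with $\mathbf P(\tau=j)=(1-p_1)p_1^j$ for $j\ge0$;
* $\xi_0$, distributed as $\xi$ given $Z\ge2$;
* $\xi_1,\xi_2,\dots$, distributed as $\xi$ given $Z=1$;
* $Y_1,Y_2,\dots$, with law $\nu$.

Define

$$
\Psi(x,y)=\Phi_{\xi_\tau}\circ\dots\circ\Phi_{\xi_1}\big(\Phi_{\xi_0}(x,y,Y_3,\dots,Y_{Z(\xi_0)})\big).
$$

Then $\Psi$ is independent of $(Y_1,Y_2)$, and $\Psi(Y_1,Y_2)$ has law $\nu$ by (7). In computing $\Psi(Y_1,Y_2)$, each map $\Phi_{\xi_j}$ with $j\ge1$ is evaluated at an independent point with law $U^{j-1}\sigma\ll\nu$. So it is almost surely bi-Lipschitz near that point. Thus $\Psi$ inherits the hypothesis of (i). In the setting of (ii), it also inherits the hypothesis of (ii).

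From now on $Z\equiv2$. We have $Y=g_1(Y_1)=g_2(Y_2)$, and $g_i$ is independent of $Y_i$ for each $i$.

**Step 2: $\nu$ is of pure type.** For a function $g$, let $O_g$ be the open set of points near which $g$ is bi-Lipschitz. It is a countable union of open intervals on each of which $g$ is bi-Lipschitz, and hence strictly monotone.

Let $N$ be a Lebesgue-null Borel set carrying the singular part of $\nu$. On the event $\{Y\in N\}$, the point $Y_i$ lies almost surely in the Lebesgue-null set $g_i^{-1}(N)\cap O_{g_i}$. The part of this set outside $N$ has $\nu$-measure zero. Conditioning on $g_i$, we see that $Y\in N$ implies $Y_i\in N$ almost surely, for both $i$. Therefore $\nu(N)\le\nu(N)^2$, so $\nu(N)\in\{0,1\}$.

The same argument applies with $N$ the set of atoms of $\nu$ and with "countable" in place of "Lebesgue-null". It therefore remains to exclude the case where **$\nu$ is nonatomic and singular**. Assume that we are in this case.

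**Step 3: one of the two maps loses mass.** If $g$ is bi-Lipschitz on an open interval, then $A\mapsto\nu(g(A))$ is a finite Borel measure on that interval. By (3) and the independence of $g_i$ and $Y_i$, the limits

$$
D_i=\lim_{J\to Y_i}\frac{\nu(g_i(J))}{\nu(J)}\qquad(i=1,2)
$$

almost surely exist and are finite. We claim that

$$
\min(D_1,D_2)=0\quad\text{almost surely.} \tag{8}
$$

Let $\epsilon_i$ be $+$ or $-$ according as $g_i$ increases or decreases near $Y_i$. Let $L$ be a local bi-Lipschitz constant. For small $r$, the map $g_i$ sends the interval of length $r$ on side $\epsilon$ of $Y_i$ onto an interval on side $\epsilon\epsilon_i$ of $Y$, of length between $r/L$ and $Lr$. So $0<D_i<\infty$ implies

$$
\nu_{Y_i}^{\epsilon}\approx\nu_Y^{\epsilon\epsilon_i}\qquad\text{for both signs }\epsilon.
$$

If $D_1$ and $D_2$ are both positive, transitivity gives $\nu_{Y_1}^+\approx\nu_{Y_2}^+$ or $\nu_{Y_1}^+\approx\nu_{Y_2}^-$. Conditionally on $Y_2$, each of these events has probability zero by Lemma 4. This proves (8).

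**Step 4: iteration.** Write $B(x,r)=[x-r,x+r]$. The maps $g_i$ are bi-Lipschitz near $Y_i$ and the $D_i$ are finite. So there is a deterministic $M\ge2$ such that, with probability at least $1-1/48$, for both $i$ and all $r\le1/M$,

$$
B(Y,r/M)\subset g_i(B(Y_i,r)),\qquad \nu\big(g_i(B(Y_i,r))\big)\le M\,\nu(B(Y_i,r)). \tag{9}
$$

Fix this $M$. By (8), there is a deterministic $r_0\in(0,1/M]$ such that, with probability at least $1-1/48$, for at least one $i$ and all $r\le r_0$,

$$
\nu\big(g_i(B(Y_i,r))\big)\le M^{-3}\,\nu(B(Y_i,r)). \tag{10}
$$

Let $\mathcal G$ be the intersection of these two events, so that $\mathbf P(\mathcal G^c)\le1/24$. Put

$$
Q(r,t)=\nu\{x:\nu(B(x,r))>t\}.
$$

Let $r\le r_0$. On $\mathcal G$, if $\nu(B(Y_i,r))\le t$ for *at least one* $i$, then (9) gives $\nu(B(Y,r/M))\le Mt$. The variables $Y,Y_1,Y_2$ all have law $\nu$, and $Y_1,Y_2$ are independent. Hence

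$$
Q(r/M,\,Mt)\le\tfrac1{24}+Q(r,t)^2. \tag{11}
$$

On $\mathcal G$, if $\nu(B(Y_i,r))\le t$ for *both* $i$, then (9) and (10) give $\nu(B(Y,r/M))\le M^{-3}t$. Hence

$$
Q(r/M,\,M^{-3}t)\le\tfrac1{24}+2Q(r,t). \tag{12}
$$

Set $r_n=r_0M^{-2n}$ and $Q_n=Q(r_n,M^{-2n})$. Applying (11) and then (12) gives

$$
Q_{n+1}\le\tfrac18+2Q_n^2 .
$$

Since $Q_0=Q(r_0,1)=0$, induction gives $Q_n\le1/4$ for all $n$. On the other hand, (4) gives

$$
Q_n=\nu\{x:\nu(B(x,r_n))/r_n>1/r_0\}\to1 .
$$

This contradiction proves (i). ∎

### 2.3 Proof of part (ii)

The hypothesis of (i) holds, and by Step 1 we may take $Z\equiv2$. It suffices to show that if $\nu$ has an atom, then it is a point mass.

Let $w$ be the largest mass of an atom, and let $A$ be the finite set of atoms of mass $w$. For $x\in A$ we have $w=\mathbf E\,\nu(g_1^{-1}\{x\})$. The map $g_1$ is injective on $I$, so the integrand is at most $w$. It therefore equals $w$ almost surely, which means that $x\in g_1(A)$. As $A$ is finite, $g_1(A)=A$, and so

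$$
\sum_{x\in A}\Phi_\xi(x,Y_2)=\sum_{x\in A}x\quad\text{almost surely.}
$$

For fixed $\xi$, the derivative $\partial_2\Phi_\xi$ has constant sign on $I^2$, so the left side is strictly monotone in $Y_2$. Since $Y_2$ is independent of $\xi$, it must be constant. ∎

**Remark.** Branching is necessary in Theorem 2: the equation $Y=Y_1/3+\xi$ with Bernoulli $\xi$ is solved by a Cantor measure. Continuity and strict monotonicity of $\Phi_\xi$ do not suffice, since one can conjugate an equation by a singular homeomorphism. In (i), atomic solutions need not be point masses: the uniform law on $\{-1,1\}$ solves $Y=Y_1Y_2$.

## 3. Proof of Theorem 1 and other applications

We first allow leaves. Consider a supercritical Galton–Watson tree with i.i.d. marks $\xi_v$, in which $v$ has $Z(\xi_v)\ge0$ children. Let $Y$ be a measurable function of the marked tree. Suppose that $Y=\Phi_\xi(Y_1,\dots,Y_Z)$ almost surely, where $\xi$ is the mark of the root and $Y_i$ is the same function of the $i$th subtree.

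**Lemma 5.** *The law $\nu$ of $Y$ given survival solves an equation of the form (2) with $Z^*$ arguments, where $Z^*\ge1$ and $\mathbf P(Z^*\ge2)>0$. Its map is $\Phi_\xi$ with the arguments belonging to finite subtrees held fixed.*

*Proof.* Let $\xi^*$ record $\xi$, the set of children with infinite subtrees, and the values $Y_i$ of the other children. Let $Z^*$ be the size of that set. Survival is the event $\{Z^*\ge1\}$. Given $\xi^*$, the remaining $Z^*$ values are i.i.d. with law $\nu$. Conditioning on $Z^*\ge1$ gives the equation. Finally, $\mathbf P(Z^*\ge2)>0$ because $\mathbf P(Z\ge2)>0$ and $q<1$. ∎

This is the classical Harris decomposition. Given survival, $\mathbf P(Z^*=1)=F'(q)=p$.

**Proof of Theorem 1.** We have $\gamma\le1/X<\infty$. By (1), $\mathbf P(\gamma=0)$ is a fixed point of $F$. It is less than $1$, so it equals $q$. Since $\gamma=0$ on extinction, $\gamma>0$ almost surely on survival.

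By Lemma 5, the law $\mu$ of $\gamma$ given survival solves (1) with $Z$ replaced by $Z^*$, which is still independent of $X$. The map in (1) is smooth on $(0,\infty)^{Z^*}$, takes values in $(0,\infty)$, and has partial derivatives $\lambda/(\lambda+XS)^2>0$. By Theorem 2(ii), $\mu$ is absolutely continuous or a point mass.

Suppose $\mu=\delta_c$. Then $1/c=X+\lambda/(cZ^*)$, so by independence both $X$ and $Z^*$ are constant. If $q>0$, then $\mathbf P(Z^*=1)=F'(q)>0$, so $Z^*$ is not constant. If $q=0$, then $Z^*=Z$, and both $X$ and $Z$ are constant, contrary to hypothesis.

So $\mu$ is absolutely continuous. Given survival, $S$ is a sum of $Z^*\ge1$ independent variables with law $\mu$, so it is absolutely continuous too. ∎

Theorem 2(ii) and Lemma 5 also give the following.

**Random walk in random environment.** Suppose each vertex gives its children positive weights $(A_1,\dots,A_Z)$, with an arbitrary joint law. Let the conductance of an edge be the product of the weights along the path from the root. The escape probability satisfies
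$$\gamma=\frac{\sum_i A_i\gamma_i}{1+\sum_i A_i\gamma_i}.$$
In the transient case, its law given survival is a point mass or has a density.

**Ising models on trees.** Consider the cavity equation
$$h\overset d=B+\sum_{i\le Z}\operatorname{artanh}(\tanh J_i\,\tanh h_i),$$
where $Z\ge1$, $\mathbf P(Z\ge2)>0$, and the field $B$ and couplings $J_i\ne0$ have any joint law. Every solution on $\mathbb R$ is a point mass or has a density. This covers random-field and spin-glass models with discrete disorder, at every positive temperature.

**Smoothing transforms.** The same conclusion holds for $Y\overset d=B+\sum_{i\le Z}A_iY_i$ with $A_i\neq0$ and the same conditions on $Z$. No moments are needed.

**Random 2-SAT.** Let $\pi_d$ be the limiting law of the marginals in random 2-SAT with average degree $d\in(1,2)$ [2]. Müller, Neininger and Zhu [14] showed that its set of atoms is $\mathbb Q\cap(0,1)$ and that it has a nonzero continuous part. *This continuous part is absolutely continuous.*

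Indeed, [14, Proposition 3.1] realizes the marginal as a function of a marked Poisson($d$) tree, and its log-likelihood ratio satisfies
$$\theta=-\sum_{i\le Z}s_i\log\frac{1+s_i'\tanh(\theta_i/2)}2,\qquad s_i,s_i'\in\{\pm1\}.$$
This map is smooth with nonvanishing partial derivatives. On extinction, $\theta$ takes only countably many values. So its law on survival is not a point mass, and must be absolutely continuous.

## 4. Proof of Theorem 3

Replace $Z$ by $Z^*$, which also has all moments. Thus $Z\ge1$. Write $p_d=\mathbf P(Z=d)$, so that $p_1=p$. By Theorem 1, $\gamma$ has a density $f$, supported in $[0,1/a]$.

The proof is a bootstrap. A branch point convolves densities and so improves smoothness, while a path without branching costs a controlled amount. This follows the pattern of the Fourier arguments for linear equations [8]. We replace the Fourier transform by Peetre's $K$-functional, which behaves well under nonlinear maps.

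Suppose the first vertex with at least two children is at depth $j-1$ and has $d$ children. Then $\gamma=\phi_j(\gamma_1+\dots+\gamma_d)$, where

$$
\phi_j(s)=\frac{s}{\lambda^j+R_js},\qquad R_j=\sum_{i=0}^{j-1}\lambda^iX_i,
$$

and the $X_i$ are independent copies of $X$. Write $\phi_*g$ for the density of the image of $g(s)\,ds$ under $\phi$. With the convention $0^0=1$,

$$
f=\sum_{j\ge1}\sum_{d\ge2}p^{j-1}p_d\;\mathbf E\big[(\phi_j)_*f^{*d}\big]. \tag{13}
$$

### 4.1 The $K$-functional

Let $\mathcal L$ be the space of integrable functions on $\mathbb R$ with bounded support in $[0,\infty)$. Write $\|\cdot\|$ for the $L^1$ norm, and put $\|u\|_{(k)}=\sum_{i=0}^k\|u^{(i)}\|$. For an integer $k\ge1$, $g\in\mathcal L$ and $h>0$, define

$$
K(g,h)=K_k(g,h)=\inf\big\{\|g-u\|+h^k\|u\|_{(k)}:\ u\in C_c^\infty((0,\infty))\big\}.
$$

This is a seminorm in $g$ bounded by $\|g\|$, so it is subadditive over mixtures such as (13). It is nondecreasing in $h$. It tends to $0$ as $h\downarrow0$, by the density of smooth functions in $L^1$. Integration by parts gives

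$$
|\hat g(t)|\le K(g,1/|t|). \tag{14}
$$

Below, $C$ denotes a constant that may depend on the model, on $k$ and on other fixed exponents, but not on $h$, $j$, $d$ or the values $X_i$. Put

$$
\Lambda=\max(\lambda,1/\lambda),\qquad\Gamma_{j,d}=j^2\Lambda^jd^2\ge1.
$$

**Lemma 6.** *Let $g,g_1,g_2\in\mathcal L$.*

*(a) $K(g_1*g_2,h)\le\|g_2\|\,K(g_1,h)$.*

*(b) If $\|g_1\|,\|g_2\|\le1$, $H\ge1$ and $\kappa_i=K(g_i,Hh)$, then*
$$K(g_1*g_2,h)\le\kappa_1\kappa_2+H^{-k}(\kappa_1+\kappa_2).$$

*(c) If $\theta$ is smooth on $(0,\infty)$, then $K(\theta g,h)\le C\max_{0\le i\le k}\|\theta^{(i)}\|_\infty\,K(g,h)$.*

*(d) If $g$ is supported in $[0,d/a]$, then $K((\phi_j)_*g,h)\le C\,K(g,\Gamma_{j,d}h)$.*

*Proof.* For (a) and (c), replace an approximant $u$ by $u*g_2$ and by $\theta u$, respectively.

For (b), choose $u_i$ nearly optimal for $K(g_i,Hh)$ and write

$$
g_1*g_2=(g_1-u_1)*(g_2-u_2)+\big[u_1*g_2+(g_1-u_1)*u_2\big].
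$$

The bracket lies in $C_c^\infty((0,\infty))$. Up to arbitrarily small errors, $\|g_i-u_i\|\le\kappa_i\le1$ and $h^k\|u_i\|_{(k)}\le H^{-k}\kappa_i$. Young's inequality gives (b).

For (d), first multiply the approximant $u$ by a cutoff with values in $[0,1]$ that equals $1$ on $[0,d/a]$ and vanishes beyond $d/a+1$. This does not increase $\|g-u\|$, and it multiplies $\|u\|_{(k)}$ by at most $C$. Now let

$$
w(s)=1/\phi_j'(s)=\lambda^j+2R_js+R_j^2\lambda^{-j}s^2 .
$$

Since $R_j\le bj\max(1,\lambda^j)$, the function $w$ and all its derivatives are bounded by $C\Gamma_{j,d}$ on $[0,d/a+1]$.

We have $((\phi_j)_*u)\circ\phi_j=wu$, and therefore $((\phi_j)_*u)'=(\phi_j)_*((wu)')$. The map $(\phi_j)_*$ preserves the $L^1$ norm. Iterating gives $\|(\phi_j)_*u\|_{(k)}\le C\,\Gamma_{j,d}^k\|u\|_{(k)}$. Using $(\phi_j)_*u$ to approximate $(\phi_j)_*g$ proves (d). ∎

### 4.2 Proof of part (i)

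Fix $0<\beta<\alpha$ and any integer $k>\beta$. Put $\kappa(h)=K(f,h)$. By (13) and Lemma 6(a),(d), there is a constant $C_0$ such that

$$
\kappa(h)\le C_0\sum_{j\ge1,\,d\ge2}p^{j-1}p_d\,K(f*f,\Gamma_{j,d}h). \tag{15}
$$

Since $p\Lambda^\beta<1$ and $\mathbf EZ^{2\beta}<\infty$,

$$
A:=C_0\sum_{j\ge1,\,d\ge2}p^{j-1}p_d\,\Gamma_{j,d}^\beta<\infty .
$$

Choose $H\ge1$ with $3AH^{\beta-k}\le1/2$. Then choose $h_0>0$ with $\kappa(Hh_0)\le H^{-k}$. This choice is where absolute continuity is needed. We claim that

$$
K(f*f,h)\le3H^{-k}\kappa(Hh)+(h/h_0)^\beta\qquad\text{for all }h>0. \tag{16}
$$

For $h\le h_0$ this follows from Lemma 6(b). For $h>h_0$ it holds because the left side is at most $1$.

For $\varepsilon>0$ let $V_\varepsilon=\sup_{h\ge\varepsilon}h^{-\beta}\kappa(h)$, which is finite. Insert (16) into (15). Since $H\Gamma_{j,d}\ge1$, we obtain

$$
V_\varepsilon\le3AH^{\beta-k}V_\varepsilon+Ah_0^{-\beta}\le\tfrac12V_\varepsilon+Ah_0^{-\beta}.
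$$

So $V_\varepsilon\le 2Ah_0^{-\beta}$ for every $\varepsilon$. We have proved that

$$
K_k(f,h)\le Ch^\beta\qquad(h>0,\ \beta<\alpha,\ k>\beta). \tag{17}
$$

By (14), $|\hat f(t)|=O(|t|^{-\beta})$ for every $\beta<\alpha$. Hence $\int_{|t|\ge1}|t|^{\beta-1}|\hat f(t)|\,dt<\infty$ for every $\beta<\alpha$. The inversion formula for distribution functions now gives $G\in C^\beta(\mathbb R)$. ∎

### 4.3 Proof of part (ii)

We may assume $\alpha<\infty$. With probability $p^n=\Lambda^{-n\alpha}$, every vertex of depth less than $n$ has exactly one child.

If $\lambda>1$, put $x_*=0$. On this event $\gamma\le\lambda^{-n}/a$.

If $\lambda<1$ and $X\equiv c$, put $x_*=(1-\lambda)/c$. Then $\gamma\ge x_*$ always, by comparison with a single ray. On the event above, $1/\gamma\ge c(1-\lambda^n)/(1-\lambda)$.

In both cases $G$ vanishes on $(-\infty,x_*]$, and

$$
G(x_*+C\Lambda^{-n})\ge\Lambda^{-n\alpha}\qquad(n\ge1).
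$$

If $G\in C^\beta(\mathbb R)$, Taylor's theorem gives $G(x_*+r)=O(r^\beta)$. Therefore $\beta\le\alpha$. ∎

### 4.4 Proof of part (iii)

By (i) we may assume $\lambda>1$. For $s>0$, call $g\in\mathcal L$ *$s$-regular* if $\sup_{h>0}h^{-s}K_k(g,h)<\infty$ for all sufficiently large $k$. By Lemma 6(a),(c), this property is preserved by convolution with an element of $\mathcal L$. It is also preserved by multiplication by a polynomial, which we may cut off outside the support of $g$.

If $g_i$ is $s_i$-regular for $i=1,2$, then $g_1*g_2$ is $s$-regular for every $0<s<s_1+s_2$. To see this for $h\le1$, apply Lemma 6(b) with $H=h^{-\varepsilon}$, where $(1-\varepsilon)(s_1+s_2)=s$, and take $k\ge s/\varepsilon$.

Fix $\delta$ with $0<2\delta<\alpha$. By (17), $x^if$ is $2\delta$-regular for every integer $i\ge0$.

**Claim.** *For each $n\ge1$ there is an integer $N$ such that $x^Nf$ is $n\delta$-regular.*

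The case $n=1$ is clear. Assume the claim for $n$, with exponent $N$. Put $s=(n+1)\delta$, and fix an integer $N'\ge\max\{(n+1)N,\,s\}$.

Let $d\ge2$. Expanding $(x_1+\dots+x_d)^{N'}$ writes $x^{N'}f^{*d}$ as a sum of $d^{N'}$ terms

$$
(x^{i_1}f)*\dots*(x^{i_d}f),\qquad i_1+\dots+i_d=N'.
$$

Each term contains an $s$-regular subproduct of at most $n+1$ factors:

* If $d\ge n+1$, any $n+1$ factors will do, since $2(n+1)\delta>s$.
* If $d\le n$, some exponent is at least $N$, so that factor is $n\delta$-regular. Convolve it with any other factor, and use $n\delta+2\delta>s$.

Only finitely many such subproducts occur as $d$ varies. The product of the $L^1$ norms of the remaining factors is at most $\max(1,1/a)^{N'}$. So for all large $k$,

$$
K(x^{N'}f^{*d},h)\le C\,d^{N'}h^s\qquad(d\ge2,\ h>0). \tag{18}
$$

Next, for $g\in\mathcal L$,

$$
x^{N'}(\phi_j)_*g=\lambda^{-jN'}(\phi_j)_*\big(\theta_j\,x^{N'}g\big),\qquad\theta_j(x)=(1+R_j\lambda^{-j}x)^{-N'}.
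$$

Since $R_j\lambda^{-j}\le b/(\lambda-1)$, the function $\theta_j$ and each of its derivatives are bounded on $(0,\infty)$, uniformly in $j$ and the $X_i$. Combining (13), (18) and Lemma 6(c),(d) gives

$$
K(x^{N'}f,h)\le C\sum_{j\ge1,\,d\ge2}p^{j-1}p_d\,\lambda^{-jN'}d^{N'}\big(j^2\lambda^jd^2h\big)^s\le Ch^s .
$$

The sum converges because $N'\ge s$, $p<1$ and $Z$ has all moments. This proves the claim.

By the claim and (14), for every $r$ there is $N$ such that $x^Nf\in C^r(\mathbb R)$. Hence $f\in C^\infty((0,\infty))$. ∎

### 4.5 The moment assumption

The moment assumption in Theorem 3 is necessary for $C^\infty$ smoothness. Let $X\equiv1$, and suppose $f$ is $C^\infty$ near $1$. Since $f$ vanishes on $(1,\infty)$, we have $\mathbf P(\gamma>1-r)=O(r^k)$ for every $k$. So $S=\lambda\gamma/(1-\gamma)$ has all moments. By Jensen's inequality, $\mathbf E[S^k\mid Z]\ge Z^k(\mathbf E\gamma)^k$, so $Z$ has all moments too.

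Thus, for simple random walk and non-constant $Z$, the density is $C^\infty$ on $\mathbb R$ if and only if all moments of $Z$ are finite. The proof of (17) uses only $\mathbf EZ^{2\beta}<\infty$. So for $\lambda=1$ the density is already bounded and continuous when $\mathbf EZ^{2+\varepsilon}<\infty$ for some $\varepsilon>0$.

## References

1. L. Addario-Berry, N. Broutin and G. Lugosi, Effective resistance of random trees, *Ann. Appl. Probab.* 19 (2009), 1092–1107.
2. D. Achlioptas, A. Coja-Oghlan, M. Hahn-Klimroth, J. Lee, N. Müller, M. Penschuck and G. Zhou, The number of satisfying assignments of random 2-SAT formulas, *Random Structures Algorithms* 58 (2021).
3. E. Aïdékon, Speed of the biased random walk on a Galton–Watson tree, *Probab. Theory Related Fields* 159 (2014).
4. D. Aldous and A. Bandyopadhyay, A survey of max-type recursive distributional equations, *Ann. Appl. Probab.* 15 (2005), 1047–1110.
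5. D. Chen, Y. Hu and S. Lin, Resistance growth of branching random networks, *Electron. J. Probab.* 23 (2018), no. 52.
6. K. Leckey, On densities for solutions to stochastic fixed point equations, arXiv:1604.05787.
7. F. Ledrappier, Une relation entre entropie, dimension et exposant pour certaines marches aléatoires, *C. R. Acad. Sci. Paris Sér. I* 296 (1983).
8. Q. Liu, Asymptotic properties and absolute continuity of laws stable by random weighted mean, *Stochastic Process. Appl.* 95 (2001).
9. R. Lyons, Random walks and percolation on trees, *Ann. Probab.* 18 (1990), 931–958.
10. R. Lyons, Singularity of some random continued fractions, *J. Theoret. Probab.* 13 (2000); arXiv:math/9909097.
11. R. Lyons, R. Pemantle and Y. Peres, Ergodic theory on Galton–Watson trees: speed of random walk and dimension of harmonic measure, *Ergodic Theory Dynam. Systems* 15 (1995), 593–619.
12. R. Lyons, R. Pemantle and Y. Peres, Unsolved problems concerning random walks on trees, in *Classical and Modern Branching Processes* (K. Athreya and P. Jagers, eds.), Springer, 1997, 223–238.
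13. P. Mattila, Densities of measures on the real line, *Ann. Acad. Sci. Fenn. Ser. A I Math.* 4 (1978/79), 53–61.
14. N. Müller, R. Neininger and H. Zhu, Random 2-SAT: the set of atoms of the limiting empirical marginal distribution, arXiv:2410.17749.
15. A. Perlin, *Probability theory on Galton–Watson trees*, Ph.D. thesis, Massachusetts Institute of Technology, 2001.
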